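\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ku}{\mathcal{K}^{\uparrow}}
\newcommand{\Kd}{\mathcal{K}^{\downarrow}}
\newcommand{\Hu}{H^{\uparrow}}
\newcommand{\Hd}{H^{\downarrow}}

\begin{document}
\title{Maximal Domains for Stability in Matching Markets with Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which choice functions schools can use, in many-to-one matching with contracts, without endangering the existence of a stable outcome. We introduce two conditions, \emph{ascending substitutability} and \emph{descending substitutability}. Each guarantees a stable outcome, and each defines a \emph{maximal} domain: the guarantee fails if any further choice function is allowed. Both domains contain the dynamic reserves choice functions and, more generally, all choice functions that are observably substitutable across students. The two domains are incompatible, since a market with one school from each can have no stable outcome. Hence there is \emph{no largest domain}, and no condition on individual choice functions is both sufficient for stability and necessary in the classical sense. This remains true under the law of aggregate demand. It settles a question raised by Hatfield and Kojima (2008).

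\bigskip
\noindent\textbf{JEL Classification}: C62, C78, D47
\end{abstract}

\section{Introduction}

Institutions that admit students under several sets of terms often fail to treat contracts as substitutes. An Indian engineering college, for instance, can seat the same applicant in the open category or in a reserved one, and may wish to pass unused seats from one category to another. \emph{Ayg\"un and Turhan} (2020) model such colleges by dynamic reserves choice functions and prove that stable outcomes exist nonetheless. Their theorem belongs to a long series, each member of which enlarges the stock of choice functions known to be compatible with stability. A designer would like to know where the series ends.

\emph{Hatfield and Milgrom} (2005) proved that substitutability is sufficient for existence. They also claimed that it is necessary, in the sense that a school which violates it can be placed in a market that has no stable outcome although all other schools have unit demand. \emph{Hatfield and Kojima} (2008) refuted the claim and asked for a condition that is both sufficient and necessary. \emph{Do\u{g}an and Erdil} (2026, footnote 4) record that the characterization of a largest domain is still open.

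We answer this question. Our conditions concern the stable outcomes of a school that stands alone in the market. When students have several contracts with the school there can be several such outcomes, and the set the school would choose from all offers is only one of them. A choice function is \emph{ascending substitutable} if, as students who are not admitted make further offers, the school can move from one stable outcome to another without readmitting a rejected student who has made no new offer. It is \emph{descending substitutable} if, as admitted students withdraw their least preferred offers, the school can do so without dropping anyone else.

Each condition guarantees a stable outcome (Theorem 1). The main result (Theorem 2) is that each defines a maximal domain. If one school violates the condition, there is a market in which all other schools satisfy it and no stable outcome exists. To our knowledge, these are the first maximal domains containing the substitutable choice functions to be identified for stability in the unrestricted many-to-one model.

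The two domains differ, and a market with two schools and eight students shows that they cannot be mixed. The condition that Hatfield and Kojima asked for therefore does not exist (Theorem 3). Whether a choice function is safe to use depends on which other choice functions are in use. Finally, we explain why the standard sufficient conditions gave no sign of this: the choice functions they cover lie in every maximal domain that contains the substitutable ones (Theorem 4).

\subsection*{Related Literature}

Existence under substitutability goes back to \emph{Gale and Shapley} (1962), \emph{Kelso and Crawford} (1982), \emph{Fleiner} (2003), and \emph{Hatfield and Milgrom} (2005). Weaker sufficient conditions include bilateral substitutability (\emph{Hatfield and Kojima}, 2010), substitutable completability (\emph{Hatfield and Kominers}, 2019), and those of \emph{Flanagan} (2014) and \emph{Zhang} (2016). The weak substitutes condition of \emph{Hatfield and Kojima} (2008) is necessary but not sufficient.

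The closest work is \emph{Hatfield, Kominers and Westkamp} (2021). They find the maximal domain for stable and strategy-proof mechanisms. They also show that observable substitutability across doctors is, in the maximal domain sense, the exact condition for the cumulative offer mechanism to be stable. Outside that condition the mechanism can fail while stable outcomes still exist. Our Theorem 2 concerns existence itself.

Maximal domains for existence are known in other settings. \emph{Tello} (2016) treats schools that choose at most two contracts. \emph{Hatfield and Kominers} (2017) treat many-to-many markets in which a pair may sign several contracts. \emph{Gui\~naz\'u et al.} (2026) treat pairwise stability in many-to-many markets. \emph{Do\u{g}an and Erdil} (2026) show that weak substitutes is the exact condition when preferences satisfy a density property across populations. We assume no bound on capacity and no density, and we use the standard notion of stability.

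We borrow three ideas. Our two conditions parallel the two one-sided monotonicity conditions in fixed point theorems for correspondences; see \emph{Smithson} (1971), and \emph{Che, Kim and Kojima} (2019), who apply such theorems to matching. The reading of students as wires and of schools as gates follows \emph{Subramanian} (1994). The arbiter, a device that grants exactly one of two competing requests, comes from asynchronous circuit design.

\section{Model}

A \emph{market} has finite sets $I$ of students, $S$ of schools, and $X$ of contracts. Contract $x$ names a student $\ii(x)$ and a school $\mathbf{s}(x)$. For $Y\subseteq X$, we write $Y_i$ and $Y_s$ for the contracts in $Y$ that name $i$ and $s$, and $\ii(Y)$ for the set of students named in $Y$. A set with at most one contract per student is an \emph{outcome}.

Student $i$ has a strict preference $P^i$ over $X_i\cup\{\emptyset\}$, with weak part $R^i$. Contracts that she ranks above $\emptyset$ are \emph{acceptable}. School $s$ has a \emph{choice function} $C^s$, which selects an outcome $C^s(Y)\subseteq Y$ from each $Y\subseteq X_s$. All choice functions are assumed to satisfy the \emph{irrelevance of rejected contracts} (IRC) condition of \emph{Ayg\"un and S\"onmez} (2013):
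\[
C(Y)\subseteq Y'\subseteq Y\quad\Longrightarrow\quad C(Y')=C(Y).
\]
IRC holds whenever $C$ is induced by a strict preference over sets of contracts.

A choice function is \emph{substitutable} if $Y\subseteq Y'$ implies $Y\setminus C(Y)\subseteq Y'\setminus C(Y')$. It satisfies the \emph{law of aggregate demand} (LAD) if $Y\subseteq Y'$ implies $|C(Y)|\le|C(Y')|$. It has \emph{unit demand} if it picks the best offered contract, if any, from a fixed ranked list. Unit-demand choice functions are substitutable and satisfy the LAD.

\subsection{Domains of Choice Functions}

A \emph{domain} is a class of choice functions that is closed under renaming students and contracts.

\begin{defn}
A domain $\K$ \textbf{guarantees stability} if every market in which all schools use choice functions from $\K$ has a stable outcome. It is \textbf{maximal} if it guarantees stability and no strictly larger domain does. It is \textbf{necessary in the classical sense} if, for every $C\notin\K$, there is a market with no stable outcome in which one school uses $C$ and all other schools have unit demand.
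\end{defn}

A domain that guaranteed stability and was necessary in the classical sense would contain every domain that guarantees stability and includes the unit-demand choice functions.

\section{Stability Concept}

An outcome $Y$ is \textbf{stable} if
\begin{enumerate}
\item every contract in $Y$ is acceptable to its student,
\item $C^s(Y_s)=Y_s$ for every school $s$, and
\item there are no $s$ and nonempty $Z\subseteq X_s\setminus Y$ such that $Z\subseteq C^s(Y_s\cup Z)$ and $z\,P^{\ii(z)}\,Y_{\ii(z)}$ for all $z\in Z$.
\end{enumerate}
We work with a familiar equivalent form. Let
\[
D_s(Y)=\{x\in X_s : x\,R^{\ii(x)}\,Y_{\ii(x)}\}.
\]

\begin{prop}\label{p:stable}
An outcome $Y$ consisting of acceptable contracts is stable if and only if $C^s(D_s(Y))=Y_s$ for every $s$.
\end{prop}

\paragraph{Proof.}
If the equality holds, IRC gives $C^s(Y_s\cup Z)=Y_s$ for all $Z\subseteq D_s(Y)$, which implies conditions 2 and 3. Conversely, let $Y$ be stable and let $V=C^s(D_s(Y))$. By IRC, $C^s(Y_s\cup V)=V$. Condition 3 forces $V\setminus Y_s=\emptyset$, and condition 2 then gives $V=Y_s$. \qed

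\subsection*{One-school problems}

Fix a school with choice function $C$. A \emph{list profile} $L$ gives each student $i$ a possibly empty sequence $x_i^1,\dots,x_i^{m_i}$ of distinct contracts between her and the school. A \emph{cutoff} is an integer vector $k$ with $0\le k\le m$. Let $U(k)=\{x_i^j: j\le k_i\}$, and let $e_i$ be the unit vector of student $i$. We say that $i$ \emph{applies} at $k$ if $k_i\ge1$.

The \emph{one-school problem at $k$} is the market with this school alone, in which the acceptable contracts of $i$ are $x_i^1,\dots,x_i^{k_i}$, from best to worst. By Proposition \ref{p:stable}, an outcome $Y\subseteq U(k)$ is stable at $k$ exactly when $C(D(Y,k))=Y$. Here $D(Y,k)$ consists of $x_i^1,\dots,x_i^j$ for each $x_i^j\in Y$, and of $x_i^1,\dots,x_i^{k_i}$ for each $i\notin\ii(Y)$.

\begin{defn}
A pair $(k,A)$, with $A\subseteq I$, is \textbf{admissible} if $A=\ii(Y)$ for some outcome $Y$ that is stable at $k$.
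\end{defn}

\begin{rem}\label{r:adm}
By IRC, $C(U(k))$ is stable at $k$. Also, an outcome $Y$ that is stable at $k$ remains stable when the cutoffs of students in $\ii(Y)$ are raised, because $D(Y,k)$ does not change.
\end{rem}

\section{Ascending and Descending Substitutability and their Properties}

\begin{defn}
Fix $C$ and $L$. A set $\W$ of admissible pairs is
\begin{itemize}
\item an \textbf{ascending plan} if, for all $(k,A)\in\W$ and all $i\notin A$ with $k_i<m_i$, there is $A'\subseteq A\cup\{i\}$ with $(k+e_i,A')\in\W$;
\item a \textbf{descending plan} if, for all $(k,A)\in\W$ and all $i\in A$, there is $A'\supseteq A\setminus\{i\}$ with $(k-e_i,A')\in\W$.
\end{itemize}
\end{defn}

\begin{defn}
A choice function is \textbf{ascending substitutable} if, for every list profile, some ascending plan contains $(0,\emptyset)$. It is \textbf{descending substitutable} if, for every list profile, some descending plan contains a pair with cutoff $m$. We denote the two domains by $\Ku$ and $\Kd$.
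\end{defn}

Both conditions are finite tests on a single school. A union of ascending plans is an ascending plan, so there is a largest one. It is found by starting from all admissible pairs and repeatedly deleting those that violate the requirement. The same holds for descending plans.

\begin{rem}\label{r:subs}
If $C$ is substitutable, the pairs $(k,\ii(C(U(k))))$ form a plan of both kinds, so $C\in\Ku\cap\Kd$. If each student has only one contract with the school, these are the only admissible pairs, and both conditions reduce to substitutability.
\end{rem}

Each condition comes with an algorithm. In a given market, let $L^s$ list each student's acceptable contracts with $s$ in order of preference. Fix for each school a plan for $L^s$ as in the definition. At every step, school $s$ holds a pair $(k^s,A^s)$ from its plan. If $i\in A^s$, we call the contract in position $k^s_i$ of her list at $s$ her \emph{marker} at $s$.

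\paragraph{Ascending process.}
Every school starts at $(0,\emptyset)$. As long as some student $i$ is in no set $A^s$ and has an acceptable contract that she has not offered, one such student offers the best such contract. Its school $s$ moves to a pair $(k^s+e_i,A')$ of its plan with $A'\subseteq A^s\cup\{i\}$.

\paragraph{Descending process.}
Every school starts at a pair whose cutoff includes its entire lists. As long as some student $i$ has two or more markers, one such student withdraws her worst marker. Its school $s$ moves to a pair $(k^s-e_i,A')$ of its plan with $A'\supseteq A^s\setminus\{i\}$.

\medskip
Both processes stop within $|X|$ steps. Each school $s$ then signs an outcome that is stable at $k^s$ and admits exactly $A^s$. In contrast to the cumulative offer process, the signed outcome need not be the school's choice from all the offers it has.

\begin{thm}\label{t:exist}
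Each of $\Ku$ and $\Kd$ guarantees stability. The ascending process yields a stable outcome on $\Ku$, and the descending process yields one on $\Kd$.
\end{thm}

\paragraph{Proof.} In Appendix \ref{a:proofs}.

\medskip
Our main result says that neither half of Theorem \ref{t:exist} can be extended. It uses two fixed choice functions on six students, $\Hu\in\Ku$ and $\Hd\in\Kd$, which are defined in the next section.

\begin{thm}\label{t:max}
If $C\notin\Ku$, there is a market with no stable outcome in which one school uses $C$ and every other school uses a substitutable choice function or a copy of $\Hu$. The same holds with $\Kd$ and $\Hd$ in place of $\Ku$ and $\Hu$. Consequently, $\Ku$ and $\Kd$ are maximal domains.
\end{thm}

\paragraph{Proof.} In Appendix \ref{a:proofs}.

\medskip
The proof treats the process as a finite game between the school and the rest of the market. If the school has no plan, backward induction gives its opponent a winning strategy. We build a group of schools that carries out this strategy in every stable outcome, and obtain a contradiction. The construction adds students and schools, and their number can be large.

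\section{Nonexistence of a Largest Domain}

We call $\Hu$ and $\Hd$ \emph{arbiters}. There are six students $a,b,c,d,u,v$. Each of $a,b,u,v$ has one contract, which we denote by her name. Student $c$ has contracts $c_1,c_2$, and student $d$ has $d_1,d_2$.

Given an offer set $Y$, let $N=Y\cap\{a,b\}$. Both arbiters accept $N$. Students $c,d,u,v$ compete for a number of seats that depends on $N$:
\begin{itemize}
\item Under $\Hu$ there are four seats if $N=\emptyset$, and three otherwise.
\item Under $\Hd$ there are three seats if $N\ne\{a,b\}$. If $N=\{a,b\}$, there are two seats and $v$ is ineligible.
\end{itemize}
The school fills as many of these seats as it can with eligible students, one contract each. Among the sets of contracts that do so, it takes the best under a strict order $\succ_N$. Let
\[
Z_1=\{c_2,d_1,v\},\quad Z_2=\{c_2,d_2,u\},\quad Z_c=\{c_1,u,v\},\quad Z_d=\{d_2,u,v\},
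\]
except that when there are two seats we let
\[
Z_1=\{c_2,d_1\},\quad Z_2=\{c_2,d_2\},\quad Z_c=\{c_1,u\},\quad Z_d=\{d_2,u\}.
\]
The order $\succ_N$ begins as follows, and ranks all other sets below these in any fixed way:
\[
\begin{array}{ll}
N=\{a\}: & Z_1\succ Z_2\succ Z_d\succ Z_c,\\
N=\{b\}: & Z_2\succ Z_d\succ Z_c\succ Z_1,\\
N=\emptyset\text{ or }\{a,b\}: & Z_2\succ Z_1\succ Z_d\succ Z_c.
\end{array}
\]

\begin{prop}\label{p:arb}
\leavevmode
\begin{enumerate}
\item[(i)] $\Hu$ and $\Hd$ are induced by strict preferences and satisfy the LAD.
\item[(ii)] Consider the one-school problem in which $c$ lists $(c_1,c_2)$, $d$ lists $(d_1,d_2)$, $u$ and $v$ apply, and $N$ is the set of applicants among $a$ and $b$. The sets of applicants left out by stable outcomes are exactly the following:
\[
\begin{array}{c|cccc}
N & \emptyset & \{a\} & \{b\} & \{a,b\}\\ \hline
\Hu & \emptyset & \{u\} & \{v\} & \{u\}\text{ or }\{v\}\\
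\Hd & \{u\}\text{ or }\{v\} & \{u\} & \{v\} & \{u,v\}
\end{array}
\]
\item[(iii)] $\Hu\in\Ku$ and $\Hd\in\Kd$.
\end{enumerate}
\end{prop}

\paragraph{Proof.} In Appendix \ref{a:arb}.

\medskip
The table shows why a plan may depend on history. When $a$ and $b$ have both applied to $\Hu$, the school leaves out $u$ if $a$ came first and $v$ if $b$ came first. The school $\Hd$ responds in the same way to the order in which $a$ and $b$ leave.

\begin{example}\label{e:two}
There are two schools $s,s'$ and eight students $a,b,u,v,c,d,c',d'$. School $s$ uses $\Hu$. School $s'$ uses a copy of $\Hd$ in which the roles of $a,b,c,d,u,v$ are played by $u,v,c',d',b,a$, respectively. Students $u$ and $v$ prefer $s$ to $s'$, students $a$ and $b$ prefer $s'$ to $s$, and all four find both schools acceptable. Each of $c,d,c',d'$ finds her two contracts acceptable and prefers the one with index 1.

Suppose that $Y$ is stable. Let $N$ be the set of students in $\{a,b\}$ who are not at $s'$, and let $M$ be the set of students in $\{u,v\}$ who are not at $s$. By Proposition \ref{p:stable}, $Y_s$ and $Y_{s'}$ are stable in one-school problems of the kind described in Proposition \ref{p:arb}(ii). At $s$, the column is given by $N$ and the set left out is $M$. At $s'$, the column is given by $M$ and the set left out is $N$.
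\begin{itemize}
\item If $M=\emptyset$, then $s'$ gives $|N|=1$, and so $s$ gives $|M|=1$.
\item If $M=\{u\}$, then $s'$ gives $N=\{b\}$, and so $s$ gives $M=\{v\}$.
\item If $M=\{v\}$, then $s'$ gives $N=\{a\}$, and so $s$ gives $M=\{u\}$.
\item School $s$ never gives $M=\{u,v\}$.
\end{itemize}
Every case is contradictory, so the market has no stable outcome.
\end{example}

\begin{thm}\label{t:nolargest}
The maximal domains $\Ku$ and $\Kd$ are distinct, and no domain that guarantees stability contains both. No domain that guarantees stability is necessary in the classical sense, even if the other schools in that definition may use arbitrary substitutable choice functions. Both impossibilities persist when attention is restricted to choice functions that are induced by strict preferences and satisfy the LAD.
\end{thm}

\paragraph{Proof.} In Appendix \ref{a:proofs}.

\medskip
In particular, the arbiters cannot be dropped from Theorem \ref{t:max}.

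\section{Relationship Between the Maximal Domains and Earlier Conditions}

A sequence $(x^1,\dots,x^n)$ of distinct contracts is \emph{observable} if $\ii(x^t)\notin\ii(C(\{x^1,\dots,x^{t-1}\}))$ for all $t$. Following \emph{Hatfield, Kominers and Westkamp} (2021), we call $C$ \emph{observably substitutable across students} if the following holds for every observable sequence: any contract that is rejected from $\{x^1,\dots,x^{n-1}\}$ and chosen from $\{x^1,\dots,x^n\}$ belongs to a student in $\ii(C(\{x^1,\dots,x^{n-1}\}))$.

They show that bilateral substitutability and substitutable completability each imply this condition. Dynamic reserves choice functions with monotonic capacity transfers are substitutably completable (\emph{Ayg\"un and Turhan}, 2020, Propositions 1--3), so they satisfy it as well. All of these choice functions turn out to have plans that do not depend on history.

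\begin{defn}
A choice function is \textbf{stationary} if, for every list profile, one can select an admissible pair $(k,A(k))$ at each cutoff so that
\[
k\le k',\quad k_i=k'_i,\quad i\notin A(k)\quad\Longrightarrow\quad i\notin A(k').
\]
\end{defn}

\begin{thm}\label{t:common}
Every choice function that is observably substitutable across students is stationary. Every stationary choice function belongs to every maximal domain that contains the substitutable choice functions, and in particular to $\Ku\cap\Kd$.
\end{thm}

\paragraph{Proof.} In Appendix \ref{a:proofs}.

\medskip
Thus dynamic reserves can be added at no risk to any domain that guarantees stability and allows substitutable choice. By Example \ref{e:two}, neither arbiter lies in $\Ku\cap\Kd$. Hence each of our conditions is strictly weaker than observable substitutability across students.

\section{Conclusion}

The search for weaker substitutes conditions in many-to-one matching with contracts has more than one endpoint. Ascending substitutability supports a process in which students make offers, and descending substitutability supports one in which they withdraw offers. Each guarantees a stable outcome, neither can be weakened, and the two cannot be combined. A clearinghouse that wishes to accept as many admission policies as possible must therefore choose between incompatible standards. Testing each policy against substitutable competitors is not enough.

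We have not classified all maximal domains. By Theorem \ref{t:max}, any other maximal domain that contains the substitutable choice functions excludes both arbiters.

\section{APPENDICES}

\subsection{Properties of the Arbiters}\label{a:arb}

We prove Proposition \ref{p:arb}.

\paragraph{Part (i).}
Rank the outcomes that respect the seat limit and eligibility first by $N$, using a linear extension of set inclusion, then by size, and then by $\succ_N$. Declare all other sets unacceptable. This preference induces the arbiter.

The number of contracts chosen is $|N|$ plus the smaller of the number of seats and the number of eligible applicants among $c,d,u,v$. An added contract of $c,d,u$ or $v$ cannot lower this number. Adding $a$ or $b$ raises $|N|$ by one, and lowers each of the other two quantities by at most one. So the LAD holds.

\paragraph{Stable outcomes.}
Fix an arbiter and any list profile. Call a cutoff $k$ \emph{congested} if the eligible applicants among $c,d,u,v$ outnumber the seats. For $\Hu$ this means that all four apply and $N\neq\emptyset$. For $\Hd$ it means that all four apply, or that $c,d,u$ apply and $N=\{a,b\}$. Any cutoff above a congested one is congested.

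The set $D(Y,k)$ contains a contract of every applicant. So at an uncongested cutoff every stable outcome admits exactly the eligible applicants. At a congested cutoff, $D(Y,k)$ contains $Z_c$ if it contains $c_1$, and contains $Z_1$ or $Z_2$ if it contains $c_2$. Hence every stable outcome has the form $N\cup Z$ with $Z\in\{Z_1,Z_2,Z_c,Z_d\}$. Such an outcome is stable exactly when $Z$ is the best of those of the four sets that are contained in $D(N\cup Z,k)$.

Let $L_c$ and $L_d$ be the lists of $c$ and $d$, truncated at a congested cutoff. In each of the following cases the indicated $Z$ gives a stable outcome, because $Z_2\succ_N Z_d\succ_N Z_c$ for every $N$.
\[
\begin{array}{c|l|l|c|l}
\text{Case} & L_c & L_d & Z & \text{sets contained in }D(N\cup Z,k)\\ \hline
1 & \text{starts with }c_1 & (d_1) & Z_c & Z_c\\
2 & (c_1) & \text{contains }d_2 & Z_d & Z_d,\ Z_c\\
3 & \text{starts with }c_2 & \text{starts with }d_1 & Z_1 & Z_1\\
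4 & \text{starts with }c_2 & \text{starts with }d_2 & Z_2 & Z_2,\ Z_d\\
5 & (c_1,c_2) & \text{starts with }d_2 & Z_2 & Z_2,\ Z_d,\ Z_c
\end{array}
\]
The only remaining possibility is $L_c=(c_1,c_2)$ and $L_d=(d_1,d_2)$. We call such a congested cutoff \emph{critical}. At a critical cutoff:
\begin{itemize}
\item $N\cup Z_c$ is unstable, because $D(N\cup Z_c,k)$ contains $Z_d$.
\item $N\cup Z_d$ is unstable, because $D(N\cup Z_d,k)$ contains $Z_2$.
\item Of the four sets, $D(N\cup Z_1,k)$ contains only $Z_1$ and $Z_c$. So $N\cup Z_1$ is stable if and only if $N\ne\{b\}$.
\item $D(N\cup Z_2,k)$ contains all four sets. So $N\cup Z_2$ is stable if and only if $N\neq\{a\}$.
\end{itemize}

\paragraph{Part (ii).}
The problem is uncongested for $\Hu$ with $N=\emptyset$, and critical in the other seven cases. The table follows from the preceding list.

\paragraph{Part (iii).}
Let $\W$ contain all admissible pairs at uncongested and at critical cutoffs, and the pair given by Cases 1--5 at every other cutoff. Then $\W$ has a pair at each cutoff.

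\emph{Claim.} Let $(k,A),(k',A')\in\W$, where $k\le k'$ and $k$ is not critical. If $k_i=k_i'$ and $i\notin A$, then $i\notin A'$.

This is clear if $i$ does not apply at $k$ or is ineligible at $k$. Otherwise $k$ is congested, and so is $k'$. In Case 1 we have $i=d$, so $L_d$ is unchanged and Case 1 holds at $k'$. In Case 2 we have $i=c$, so $L_c$ is unchanged and Case 2 holds at $k'$. Each of Cases 3--5 persists when lists are extended. Finally, the number of seats does not rise from $k$ to $k'$, and a student left out by one of the four sets with three seats is also left out by that set with two seats. This proves the claim.

The claim verifies the requirement of a plan, in both directions, for each step whose smaller cutoff is not critical. If the smaller cutoff is critical, so is the larger one. The lists of $c,d,u$ are then the same at both.

For $\Hu$, student $v$ also applies at both. The step therefore takes $N$ from a singleton to $\{a,b\}$, and by (ii) the school can keep leaving out the same student. So $\W$ is an ascending plan.

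For $\Hd$, consider a descending step between critical cutoffs. The student who withdraws is not $v$, since the smaller cutoff would then be congested only if $N=\{a,b\}$, in which case $v$ was not admitted. So she is $a$ or $b$. The smaller cutoff then has three seats, and hence $v$ applies. By (ii), when $N$ shrinks the school can keep or shrink the set it leaves out. So $\W$ is a descending plan. \qed

\subsection{Circuits of Schools}

All statements in this subsection refer to a stable outcome $Y$ of a market that contains the schools described. They follow from Proposition \ref{p:stable}.

\paragraph{Wires.}
A \emph{wire} is a student with exactly two acceptable contracts. The better one is with a school called her \emph{source}, and the other is with a different school called her \emph{target}. She is an \emph{output} of her source and an \emph{input} of her target. Every school below accepts its inputs whenever they apply.

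A wire's contract with her source $s$ always lies in $D_s(Y)$. Her contract with her target $s'$ lies in $D_{s'}(Y)$ exactly when she is not assigned to $s$, and it is then chosen. We call her \emph{on} if she is assigned to her target, and \emph{off} if she is assigned to her source.

\paragraph{Gates.}
Let $g$ be an inclusion-preserving map from sets of inputs to sets of outputs. A \emph{gate} accepts the set $N$ of inputs who apply, and all applying outputs outside $g(N)$. This choice function is substitutable and satisfies IRC. If $N$ is the set of inputs that are on, then $g(N)$ is the set of outputs that are on.

\paragraph{Ports.}
A \emph{port} for student $i$ is a unit-demand school. It ranks first an input, called its \emph{blocker}, then $i$, and then an output, called its \emph{sentinel}. Therefore:
\begin{enumerate}
\item[(P1)] If the blocker is on, $i$ is not assigned to the port.
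\item[(P2)] If $i$ weakly prefers the port to her assignment, the sentinel is on.
\item[(P3)] If the sentinel is on and the blocker is off, $i$ is assigned to the port.
\end{enumerate}

\paragraph{Arbiters.}
We use a copy of $\Hu$ or $\Hd$ with inputs $a,b$ and outputs $u,v$. Each copy has its own students $c$ and $d$, who list $(c_1,c_2)$ and $(d_1,d_2)$ and nothing else. The assignment of the copy is stable in the one-school problem of Proposition \ref{p:arb}(ii), where $N$ is the set of inputs that are on. The outputs that are on are those left out.

\medskip
An \emph{ascending circuit} consists of gates and copies of $\Hu$, and in it we call a wire \emph{active} if she is on. A \emph{descending circuit} consists of gates and copies of $\Hd$, and in it we call a wire \emph{active} if she is off.

Complementing both the arguments and the values of a monotone Boolean function gives a monotone function. So in either kind of circuit a gate can compute any monotone function of activity, including constants, copies, $\wedge$ and $\vee$. A value needed in several places is copied by a gate, and an unused wire ends at a gate without outputs. By Proposition \ref{p:arb}(ii), an arbiter has the following property in either kind of circuit:
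\begin{enumerate}
\item[(A)] Output $u$ is active only if $a$ is, and $v$ is active only if $b$ is. If some input is active, exactly one output is active.
\end{enumerate}

The next result shows that circuits can follow a decision tree. Let $T$ be a finite rooted tree, with edges directed away from the root. Fix two disjoint finite sets of wires, called \emph{signals} and \emph{commands}. Some edges of $T$ are labeled with signals. An edge is \emph{open} if it has no label or its label is active. For each command $\beta$, let $T_\beta$ be a set of nodes.

\begin{prop}\label{p:tree}
There is a circuit of either kind, with the signals as inputs and the commands as outputs, such that the following holds at every stable outcome. There is a path of open edges from the root to a node with no open outgoing edge, and each command $\beta$ is active if and only if this path meets $T_\beta$.
\end{prop}

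\paragraph{Proof.}
We first build an $n$-way arbiter. It has inputs $a_1,\dots,a_n$ and outputs $u_1,\dots,u_n$. Output $u_l$ may be active only if $a_l$ is, and exactly one output must be active if some input is. For $n=1$, copy the input. For $n\ge2$, send $a_1$ and $a_2\vee\dots\vee a_n$ to an arbiter, and call its outputs $u_1$ and $w$. Then send $w\wedge a_2,\dots,w\wedge a_n$ to an $(n-1)$-way arbiter with outputs $u_2,\dots,u_n$. The required behavior follows from (A) by induction.

Now give each node $\nu$ a wire $t_\nu$. The wire of the root is constantly active. Let $\nu$ have children $\nu_1,\dots,\nu_n$. Let $\gamma_l$ be the label of the edge to $\nu_l$, or a constantly active wire if that edge has no label. Send $t_\nu\wedge\gamma_1,\dots,t_\nu\wedge\gamma_n$ to an $n$-way arbiter, with outputs $t_{\nu_1},\dots,t_{\nu_n}$.

The wire of a child is active only if the wire of its parent is active and the edge between them is open. A node with an active wire and an open outgoing edge has exactly one child with an active wire. So the nodes with active wires form a path of the stated kind. Let a gate compute each $\beta$ as $\bigvee_{\nu\in T_\beta}t_\nu$. \qed

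\subsection{Proofs of Theorems}\label{a:proofs}

\subsubsection*{Proof of Theorem \ref{t:exist}}

We show that both processes end in a state with two properties:
\begin{enumerate}
\item[(T1)] Each student has at most one marker.
\item[(T2)] Every contract that a student prefers to her marker lies within the cutoff of its school. If she has no marker, all her acceptable contracts do.
\end{enumerate}

In the ascending process, a student enters $A^s$ only when she makes an offer to $s$, and she makes offers only when she has no marker. So she has at most one marker, which is her latest offer. She makes offers in order of preference, and if she ends without a marker she has offered all her acceptable contracts. This gives (T1) and (T2).

In the descending process, (T1) is the stopping rule. A student's marker at a school is neither removed nor changed by the withdrawals of other students, and she never withdraws her best marker. So a student who has withdrawn a contract has, at all later times, a marker that she prefers to it. This gives (T2).

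Let $Y^s$ be the outcome signed by $s$, and let $Y=\bigcup_sY^s$. By (T1), $Y$ is an outcome, and its contracts are acceptable. A student with a marker weakly prefers her contract in $Y$ to that marker. So (T2) yields
\[
Y^s\subseteq D_s(Y)\subseteq D(Y^s,k^s).
\]
Since $C^s(D(Y^s,k^s))=Y^s$, IRC gives $C^s(D_s(Y))=Y^s$. By Proposition \ref{p:stable}, $Y$ is stable. \qed

\subsubsection*{Proof of Theorem \ref{t:max}}

Let school $s$ use $C$. Let $L$ be a list profile at which the condition in question fails, and let $\W^*$ be the largest plan of the relevant kind for $L$.

\paragraph{Step 1: The market.}
For each student $i$ and each $j=0,\dots,m_i$, create a port for $i$ with blocker $\beta_{ij}$ and sentinel $\sigma_{ij}$. Let $y_i^j$ be her contract with this port. Her acceptable contracts, from best to worst, are
\[
y_i^0,\ x_i^1,\ y_i^1,\ x_i^2,\ \dots,\ x_i^{m_i},\ y_i^{m_i}.
\]
The market is completed by a circuit from Proposition \ref{p:tree}, whose signals are the sentinels and whose commands are the blockers. In Steps 2 and 3 we choose the circuit so that every stable outcome $Y$ yields a pair $(k,A)$ with three properties:
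\begin{enumerate}
\item[(a)] $(k,A)$ is not admissible;
\item[(b)] $\beta_{ij}$ is on if and only if $j<k_i$;
\item[(c)] $\sigma_{ik_i}$ is off if and only if $i\in A$.
\end{enumerate}
Note that $\sigma_{i0}$ is always on, by (P2).

\paragraph{Step 2: The ascending case.}
Call $(k,A)$ \emph{lost} if there is no $A'\subseteq A$ with $(k,A')\in\W^*$. By assumption, $(0,\emptyset)$ is lost. We grow a tree whose nodes carry lost pairs, with $(0,\emptyset)$ at the root. Consider a node that carries $(k,A)$.
\begin{itemize}
\item Suppose that $(k,A)$ is admissible. It is not in $\W^*$, so $\W^*\cup\{(k,A)\}$ is not an ascending plan. Hence there is $i\notin A$ with $k_i<m_i$ such that $(k+e_i,A\cup\{i\})$ is lost. Give the node one child carrying such a pair, joined by an unlabeled edge.
\item Suppose that $(k,A)$ is not admissible. For each $i\in A$, give the node a child carrying the lost pair $(k,A\setminus\{i\})$, joined by an edge labeled $\sigma_{ik_i}$.
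\end{itemize}
The bounded quantity $2\sum_ik_i-|A|$ rises by one along each edge, so the tree is finite. Let $T_{\beta_{ij}}$ be the set of nodes with $k_i>j$, and take the ascending circuit.

Given a stable outcome, let $(k,A)$ be the pair at the end of the path from Proposition \ref{p:tree}. Nodes with admissible pairs have an open outgoing edge, so (a) holds. Cutoffs weakly increase along the path, so (b) holds. If $i\in A$, the outgoing edge labeled $\sigma_{ik_i}$ is not open, so this sentinel is off. If $i\notin A$ and $k_i\ge1$, the last edge of the path that concerned $i$ removed her at her current cutoff. That edge is open, so $\sigma_{ik_i}$ is on. Since $\sigma_{i0}$ is on as well, (c) holds.

\paragraph{Step 3: The descending case.}
Now call $(k,A)$ \emph{lost} if there is no $A'\supseteq A$ with $(k,A')\in\W^*$. By assumption, $(m,\emptyset)$ is lost, and we place it at the root. Consider a node that carries a lost pair $(k,A)$.
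\begin{itemize}
\item If $(k,A)$ is admissible, then $\W^*\cup\{(k,A)\}$ is not a descending plan. So there is $i\in A$ such that $(k-e_i,A\setminus\{i\})$ is lost. Give the node one child carrying such a pair, joined by an unlabeled edge.
\item If $(k,A)$ is not admissible, then for each $i\notin A$ with $k_i\ge1$ give the node a child carrying the lost pair $(k,A\cup\{i\})$, joined by an edge labeled $\sigma_{ik_i}$.
\end{itemize}
Here $2\sum_ik_i-|A|$ falls by one along each edge, so the tree is finite. Let $T_{\beta_{ij}}$ be the set of nodes with $k_i\le j$, and take the descending circuit, in which active means off.

Let $(k,A)$ be the pair at the end of the path. Property (a) holds as before. Cutoffs weakly decrease along the path, so $\beta_{ij}$ is off exactly when $k_i\le j$, which is (b). If $i\in A$, the last edge that concerned $i$ added her at her current cutoff, so $\sigma_{ik_i}$ is off. If $i\notin A$, then either $k_i=0$ or the outgoing edge labeled $\sigma_{ik_i}$ is not open. In both cases $\sigma_{ik_i}$ is on. So (c) holds.

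\paragraph{Step 4: No outcome is stable.}
Suppose that $Y$ is stable, and let $(k,A)$ satisfy (a)--(c).

If $i\notin A$, then $\sigma_{ik_i}$ is on and $\beta_{ik_i}$ is off. By (P3), her contract is $y_i^{k_i}$. The contracts with $s$ that she prefers to it are exactly $x_i^1,\dots,x_i^{k_i}$.

If $i\in A$, then $\sigma_{ik_i}$ is off, so by (P2) she strictly prefers her assignment to $y_i^{k_i}$. By (b) and (P1), she has no contract $y_i^j$ with $j<k_i$. So her contract is $x_i^j$ for some $j\le k_i$.

It follows that $Y_s\subseteq U(k)$, that $\ii(Y_s)=A$, and that $D_s(Y)=D(Y_s,k)$. By Proposition \ref{p:stable}, $C(D(Y_s,k))=Y_s$. So $(k,A)$ is admissible, which contradicts (a).

\medskip
All schools other than $s$ are ports, gates, or copies of the relevant arbiter. They belong to the domain in question by Remark \ref{r:subs} and Proposition \ref{p:arb}(iii). Together with Theorem \ref{t:exist}, this proves maximality. \qed

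\subsubsection*{Proof of Theorem \ref{t:nolargest}}

By Example \ref{e:two}, no domain that guarantees stability contains both $\Hu\in\Ku$ and $\Hd\in\Kd$. Together with Theorem \ref{t:exist}, this proves the first statement.

By Theorem \ref{t:exist} and Remark \ref{r:subs}, a market in which one school uses $\Hu$ and all other schools are substitutable has a stable outcome. The same is true of $\Hd$. So a domain that is necessary in the stated sense contains both arbiters, and it does not guarantee stability.

Both arguments apply unchanged within the restricted class, which contains the two arbiters by Proposition \ref{p:arb}(i). \qed

\subsubsection*{Proof of Theorem \ref{t:common}}

\paragraph{First statement.}
We use the order independence of cumulative offers (\emph{Hirata and Kasuya}, 2014; \emph{Hatfield, Kominers and Westkamp}, 2021), and include the short argument. Fix $L$, and let $B(l)=\ii(C(U(l)))$ for each cutoff $l$. A \emph{move} by $i$ takes $l$ to $l+e_i$, and is allowed when $i\notin B(l)$. A sequence of moves starting from $0$ gives an observable sequence of contracts. Along it, a student outside $B$ therefore stays outside until she moves.

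Fix $k$, and allow only moves that keep $l\le k$. If two students can move at a reachable vector, each can still move after the other, and both orders lead to the same vector. By induction on $\sum_i(k_i-l_i)$, all maximal sequences of moves from a reachable $l$ end at the same vector. Let $\tau(k)$ be the end reached from $0$, and set $A(k)=B(\tau(k))$.

Every $i\notin A(k)$ has $\tau_i(k)=k_i$. So $(k,A(k))$ is admissible by Remark \ref{r:adm}. Suppose that $k'\ge k$, $k_i'=k_i$, and $i\notin A(k)$. Extend a maximal sequence for $k$ to one for $k'$. Student $i$ makes no further move, so $i\notin A(k')$.

\paragraph{Second statement.}
Let $\K$ guarantee stability and contain the substitutable choice functions. It suffices to show that a stable outcome exists whenever each school's choice function is stationary or lies in $\K$. We use induction on the number of schools outside $\K$. If there are none, the claim holds by assumption. Otherwise let $s$ be one of them, and let $A(\cdot)$ be a stationary selection for the list profile $L^s$.

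Remove $s$. For each listed contract $x_i^j$, create a port for $i$ with blocker $\beta_{ij}$ and sentinel $\sigma_{ij}$, and put this port in the place of $x_i^j$ in her preference. Add one gate, with the sentinels as inputs and the blockers as outputs. For a set $N$ of sentinels, let $k_i(N)$ be the largest $j\ge0$ such that $\sigma_{i1},\dots,\sigma_{ij}\in N$. Define
\[
g(N)=\bigl\{\beta_{ij} : i\notin A\bigl(l,k_{-i}(N)\bigr)\text{ for some }l\text{ with }j\le l\le k_i(N)\bigr\}.
\]
By stationarity, $g$ preserves inclusion. The new schools are substitutable, so the new market has a stable outcome $Y'$ by the induction hypothesis. Let $N$ be the set of sentinels that are on at $Y'$, and let $k=k(N)$.

If $i$ weakly prefers her $j$th port to her assignment, the same holds for all her earlier ports. So (P2) gives
\begin{equation}\label{eq:ports}
j\le k_i .
\end{equation}
If $i\notin A(k)$, then $\beta_{i1},\dots,\beta_{ik_i}$ are all on. By (P1) and \eqref{eq:ports}, she is at none of her new ports. If $i\in A(k)$, then $k_i\ge1$, $\sigma_{ik_i}$ is on, and $\beta_{ik_i}$ is off. By (P3), she is at the port that replaced $x_i^{k_i}$.

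Let $Y^s$ be stable at $k$ with $\ii(Y^s)=A(k)$. Obtain an outcome $Y$ of the original market from $Y'$ by deleting the contracts of the new schools and adding $Y^s$. Students in $A(k)$ weakly gain, and the other original students keep their assignments. Hence $Y_{s'}\subseteq D_{s'}(Y)\subseteq D_{s'}(Y')$ for every original school $s'\ne s$. By \eqref{eq:ports}, we also have $Y^s\subseteq D_s(Y)\subseteq D(Y^s,k)$. IRC and Proposition \ref{p:stable} show that $Y$ is stable. \qed

\end{document}
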